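\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{prop}{section}
\numberwithin{equation}{section}

\newcommand\xb{\mathbf{x}}
\newcommand\yb{\mathbf{y}}
\newcommand\zb{\mathbf{z}}
\newcommand\bb{\mathbf{b}}
\newcommand\fb{\mathbf{f}}
\newcommand\gb{\mathbf{g}}
\newcommand\mb{\mathbf{m}}
\newcommand\tb{\mathbf{t}}
\newcommand\sbf{\mathbf{s}}
\newcommand\Os{\mathcal{O}}
\newcommand\Bs{\mathcal{B}}
\newcommand\Cs{\mathcal{C}}
\newcommand\Ms{\mathcal{M}}
\newcommand\Ns{\mathcal{N}}
\newcommand\Ps{\mathcal{P}}
\newcommand\Ss{\mathcal{S}}
\newcommand\Ys{\mathcal{Y}}
\newcommand\Ufr{\mathfrak{U}}
\newcommand\sx{\mathsf{x}}
\newcommand\sy{\mathsf{y}}
\newcommand\sa{\mathsf{a}}
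\newcommand\sn{\mathsf{n}}
\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ddd{\,\mathrm{d}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sob}{Sob}

\begin{document}

\title[A secondary term for integral points on quintic del Pezzo surfaces]
{A power saving and a secondary term\\ for integral points on quintic del Pezzo surfaces\\ over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We count integral points of log-anticanonical height at most $B$ on the complement of a line in a split smooth quintic del Pezzo surface over any number field. We obtain the full polynomial in $\log B$ and an error term that saves a power of $B$. For smooth metrics and weights, we also find the next term of the expansion. Unless the Dedekind zeta function vanishes at $1/2$ or $3/4$, it has order $B^{3/4}(\log B)^q$, where $q$ is the unit rank.
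\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For the split smooth quintic del Pezzo surface, Manin's conjecture \cite{FMT89} is a theorem of de la Bret\`eche \cite{Bre02} over $\QQ$ and of Bernert and Derenthal \cite{BD24} over number fields. The analogous conjecture for integral points was developed in \cite{CLT10,Wil24,San23}. In the presence of a group action, harmonic analysis can continue the height zeta function of the integral points past its first pole \cite{CLT12}. The results obtained with torsors over number fields in \cite{BD25,BDOW26} save less than one logarithm.

Let $K$ be a number field whose unit group has rank $q$. Let $\mathfrak X$ be the blow-up of $\mathbb P^2_{\Os_K}$ in the three coordinate points and $(1:1:1)$, with generic fiber $X$. Let $D \subset X$ be one of the ten lines, let $\Ufr=\mathfrak X\setminus \overline D$, and let $V\subset X$ be the complement of all lines. For a log-anticanonical height $H$, put
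\begin{equation*}
  N_{\Ufr,V,H}(B):=|\{x\in \Ufr(\Os_K)\cap V(K): H(x)\le B\}|.
\end{equation*}
For heights defined by maxima of suitable sections, Bernert and Derenthal \cite{BD25} proved
\begin{equation}\label{eq:BD}
  N_{\Ufr,V,H}(B)=c_{X,H}B(\log B)^{4+q}+O\left(\frac{B(\log B)^{4+q}}{\log\log B}\right),
\end{equation}
where $c_{X,H}>0$ is the predicted constant. They suggest that their method can reach the error term $O(B(\log B)^{3+q}\log\log B)$. Equidistribution at the archimedean places is deduced from \eqref{eq:BD} in \cite{BDW26}. Here, we obtain a power saving in \eqref{eq:BD}, and we determine the optimal saving for smoothed counts.

\subsection{Heights}

Our heights come from adelic metrics on $\omega_X(D)^\vee$ that are locally constant at the finite places and induced by $\mathfrak X$ at almost all of them. We call $H$ \emph{smooth} or \emph{Lipschitz} if its archimedean metrics have this property. The heights in \cite[\S 1.1]{BD25} are Lipschitz, and they become smooth when the archimedean maxima are replaced by Euclidean norms. Since the quotient of two heights is bounded, \eqref{eq:BD} gives
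\begin{equation}\label{eq:order}
  N_{\Ufr,V,H}(B)\asymp B(\log B)^{4+q}\qquad(B\to\infty)
\end{equation}
for all of them. Hence
\begin{equation*}
  Z_H(s):=\sum_{x\in \Ufr(\Os_K)\cap V(K)}H(x)^{-s}
\end{equation*}
converges for $\Re s>1$.

\subsection{The main results}

\begin{theorem}\label{thm:power}
  For every Lipschitz height $H$, there are $\eta>0$ and a polynomial $\Ps_H$ of degree $4+q$ such that
  \begin{equation*}
    N_{\Ufr,V,H}(B)=B\,\Ps_H(\log B)+O(B^{1-\eta}).
  \end{equation*}
\end{theorem}

For the heights of \cite{BD25}, the leading coefficient is $c_{X,H}$ by \eqref{eq:BD}.

\begin{theorem}\label{thm:secondary}
  Let $H$ be smooth. For some $\kappa>0$, the function $Z_H$ continues meromorphically to $\Re s>3/4-\kappa$. It has a pole of order $5+q$ at $s=1$, and its other poles lie at $s=3/4$ or at zeros of $\zeta_K(4s-2)$. There is $C_H>0$ with
  \begin{equation*}
    \lim_{s\to3/4}(s-\tfrac34)^{q+1}Z_H(s)=C_H\,\zeta_K(\tfrac12)^3\,\zeta_K(\tfrac34)^2=:c_H'.
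  \end{equation*}
  For $f\in C_c^\infty(\RR_{>0})$ and some $c>0$, we have
  \begin{equation*}
    \sum_{x\in \Ufr(\Os_K)\cap V(K)}f\left(\frac{H(x)}B\right)=B\,\Ps_1(\log B)+B^{3/4}\Ps_2(\log B)+O\big(B^{3/4}e^{-c\sqrt{\log B}}\big).
  \end{equation*}
  Here, $\Ps_1,\Ps_2$ are polynomials of degrees at most $4+q$ and $q$, and the coefficient of degree $q$ of $\Ps_2$ is $\frac{c_H'}{q!}\int_0^\infty f(t)t^{-1/4}\ddd t$.
\end{theorem}

\begin{remark*}
  Suppose that $\zeta_K(1/2)\zeta_K(3/4)\ne0$, as is the case for $K=\QQ$, where $c_H'<0$. Then $3/4$ is the exact exponent of the error term for smoothed counts. By partial summation, the error term in Theorem~\ref{thm:power} is not $o(B^{3/4}(\log B)^q)$ for any smooth $H$. In particular, square-root cancellation fails. We do not compute $\eta$, and we do not prove the bound $O(B^{3/4+\eps})$ for the sharp cutoff.
\end{remark*}

\begin{remark*}
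  If $\zeta_K$ has no zeros in some half-plane $\Re s>1-c$, our proof gives the error term $O(B^{3/4-\kappa'})$ with $\kappa'>0$ in Theorem~\ref{thm:secondary}. Such half-planes are obtained in the recent preprints \cite{OAI26} for $\QQ$ and \cite[Theorem~17.1]{Liu26} for every $K$. We do not use them.
\end{remark*}

\subsection{Overview of the proof}

In Section~\ref{sec:torsor}, we represent integral points by triples of vectors in the plane, which are almost parallel for points close to $D$. We localize with respect to all heights at once, in the spirit of Peyre \cite{Pey21}.

We never compute the terms of order $B$. Instead, we remove them in Section~\ref{sec:restrictions} by a differential operator, as Sato and Shintani \cite{SS74} remove singular terms from Poisson's formula. A variant of the lifting argument in \cite[\S 4.2]{BD25} restricts the M\"obius variable to size about $B^{1/4}$.

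We then apply Poisson summation to the long vectors. Parallel triples in the dual sum lead to Euler products (Section~\ref{sec:secondary}), one of which has the pole at $3/4$. The other triples are treated in Section~\ref{sec:remainder} by equidistribution of horocycles. To weaken the effect of exceptional eigenvalues, we factor the length of the horocycle into three parts. This idea is due to Grimmelt and Merikoski \cite[\S 1]{GM25}, and is related to \cite{SX91}. The resulting bound is $B^{3/4+\eps}$, with two extremal configurations. One contributes a further Euler product. For the other, we use Weil's bound and Karatsuba's method \cite{Kar95} for Kloosterman fractions.

\subsection{Notation and conventions}

Let $|\cdot|_v$ be the module of $K_v$, and let $d_v=[K_v:\RR]$ for $v\mid\infty$. Fix a finite set $S$ of places containing the archimedean, dyadic and ramified ones and those where the metric is not induced by $\mathfrak X$. We take it so large that the ring $\Os$ of $S$-integers is principal. The letter $\pi$ denotes a prime of $\Os$, and $\zeta^S$ is $\zeta_K$ without its Euler factors in $S$. On $K_S=\prod_{v\in S}K_v$, let $|x|=\prod_{v\in S}|x_v|_v$, and let $\psi$ be the standard character. Then $\Os$ is self-dual, and we give it covolume $1$.

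We embed $K_\infty$ in $K_S$ and $K_\infty^\times$ in $K_S^\times$. For $A>0$, let $\underline A\in K_\infty^\times$ have all components $A^{1/[K:\QQ]}$. By the unit theorem, every nonzero ideal of $\Os$ has a generator $n$ with $n/\underline{|n|}$ in a fixed compact subset of $K_S^\times$; we identify ideals with such generators. A \emph{box of volume $A$} is a set $\{x\in K_S:|x_v|_v\le A_v\}$ with $\prod A_v=A$. It contains $O(A)$ nonzero elements of $\Os$, and $O((A|n|)^\eps)$ divisors of any $n\ne0$.

The group $G=\SL_2(K_S)$ acts on row vectors. We put $\|w\|=\prod_{v\in S}\|w\|_v$, using the $d_v$-th power of the Euclidean norm for $v\mid\infty$ and the maximum norm otherwise. Let $\|g\|$ be the operator norm, and
\begin{equation*}
  \sn(\xi)=\begin{pmatrix}1&\xi\\0&1\end{pmatrix},\qquad \sa(\tau)=\begin{pmatrix}\tau^{1/2}&0\\0&\tau^{-1/2}\end{pmatrix}.
\end{equation*}
For a tuple of positive numbers, $\|\cdot\|$ is the maximum of its entries and their inverses. When $i,j,k$ occur together, $\{i,j,k\}=\{1,2,3\}$. The letters $c,\kappa$ denote positive constants that may change from line to line.

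\section{Passage to the universal torsor}\label{sec:torsor}

In this section, we express $Z_H$ through smoothly weighted lattice point counts.

\subsection{Parameterization}

In the Cox coordinates of \cite[\S 2]{BD25}, we may assume $D=\{a_{12}=0\}$. With
\begin{equation*}
  \xb=(a_{13},a_{23},a_4),\qquad \yb=(a_{14},a_{24},a_3),\qquad \bb=(a_1,-a_2,a_{34}),
\end{equation*}
the five torsor equations read $\xb\times\yb=a_{12}\bb$ and $\bb\cdot\xb=\bb\cdot\yb=0$.

Write $w_i=(x_i,y_i)$ and $W=(w_1,w_2,w_3)$. Let $p_i$ be the line spanned by $w_i$, and call $\ell_x=\{x=0\}$ and $\ell_y=\{y=0\}$ the \emph{axes}. Let $\Ys_0\subset\mathbb A^6$ be the set where all $w_i$ are nonzero and no two lie on the same axis. The universal torsor of $\mathfrak X$ is
\begin{equation*}
  \Ys=\{(W,\bb): W\in\Ys_0,\ \bb\ne0,\ \bb\cdot\xb=\bb\cdot\yb=0\}.
\end{equation*}
Indeed, the remaining coprimality conditions follow from the equations: $b_1=b_2=0$ would give $w_3=0$, while $b_3=x_1=0$ would give $b_2x_2=0$, and $a_{12}=x_1=0$ would give $x_2y_1=0$. The vectors $\fb=(b_ix_i)_i$ and $\gb=(b_iy_i)_i$ vanish nowhere on $\Ys$, and the products $f_ig_j$ generate $\omega_X(D)^\vee$.

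The subtorus $T\cong\mathbb G_{\mathrm m}^4$ of the N\'eron--Severi torus fixing $a_{12}$ consists of the maps $t:(x_i,y_i)\mapsto(\sx_ix_i,\sy_iy_i)$ with $\sy_i/\sx_i$ independent of $i$. It acts on $\bb$ as on $\xb\times\yb$, and $\Ys_0$ is a $T$-torsor over the toric del Pezzo surface of degree $6$. The metric at $v$ is a positive function $H_v$ on $\Ys(K_v)$ with
\begin{equation*}
  H_v(t(W,\beta\bb))=|\beta|_v^2\,|\det t|_v\,H_v(W,\bb),\qquad \det t=\textstyle\prod_i\sx_i\sy_i.
\end{equation*}
We call $W$ \emph{nondegenerate} if $p_1,p_2,p_3,\ell_x,\ell_y$ are five distinct lines. We call it \emph{primitive at $\pi$} if its reduction lies in $\Ys_0$ and has rank $2$.

\begin{lemma}\label{lem:param}
  The points of $\Ufr(\Os)\cap V(K)$ correspond to the $T(\Os)$-orbits of nondegenerate $W\in\Os^6$ that are primitive at all $\pi$. The height is $\prod_{v\in S}H_v(W,\xb\times\yb)$.
\end{lemma}

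\begin{proof}
  Since $\Os$ is principal, every point lifts to $\Ys(\Os)$. It lies in $\Ufr(\Os)$ if and only if $a_{12}$ is a unit, which we normalize to $1$.
\end{proof}

\subsection{Localization}

A \emph{test function} is a product $\Psi=\prod_{v\in S}\Psi_v$ with $\Psi_v\in C_c^\infty(\Ys(K_v))$, where $\Psi_v$ is even in $\bb$ for $v\mid\infty$. For $t\in T(K_S)$ and $\delta\in\prod_{v\mid\infty}\RR_{>0}\subset K_S^\times$, we obtain a function in $C_c^\infty(K_S^6)$ by setting
\begin{equation*}
  \Psi_{t,\delta}(W):=\Psi\big(t^{-1}(W,\delta^{-1}\xb\times\yb)\big),
\end{equation*}
with the value $0$ if the argument is not in $\Ys$. Put
\begin{gather*}
  X_i=|\sx_i|,\quad Y_i=|\sy_i|,\quad \lambda=Y_i/X_i,\quad R_v=|\delta_v|_v^{-1},\quad R=\textstyle\prod_{v\mid\infty}R_v,\\
  P_i=(X_iY_i/R)^{1/2},\qquad B=|\delta^2\det t|=R(P_1P_2P_3)^2.
\end{gather*}
Since $\Psi_{t,\delta}=0$ unless all $R_v\gg1$, we always assume this. If $\delta_v$ is small, then $|x_i|_v\asymp|y_i|_v\asymp1$ on the support of $\Psi_{1,\delta}$, because $x_i$ and $y_i$ do not vanish on $D$.

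The map $(t,\delta)\mapsto\tb=(P_1,P_2,P_3,\lambda,(R_v)_v)$ has compact fibers modulo $T(\Os)$. Writing $\langle\cdot\rangle$ for the average over a fiber, we define
\begin{equation*}
  \Ns(\Psi;\tb):=\Big\langle\sum_W\Psi_{t,\delta}(W)\Big\rangle,
\end{equation*}
with $W$ as in Lemma~\ref{lem:param}. For $\sbf=(s_1,s_2,s_3,z,(u_v)_v)$, let $\tb^\sbf=\lambda^z\prod_iP_i^{2s_i}\prod_vR_v^{u_v}$. The Mellin transform of $F$ is $\int F(\tb)\tb^{-\sbf}\ddd\tb$, with a Haar measure $\mathrm d\tb$. On the \emph{diagonal} $\sbf=(s,s,s,0,(s)_v)$, we have $\tb^\sbf=B^s$.

\begin{lemma}\label{lem:zeta}
  There is a test function $\Psi^{(0)}\ge0$, not identically zero above $D(K_v)$ for any $v\mid\infty$, with the following property. For smooth $H$ and $\Re s>1$,
  \begin{equation*}
    Z_H(s)=\int\Ns(\Psi^{(s)};\tb)B^{-s}\ddd\tb,\qquad\text{where }\Psi^{(s)}=\Psi^{(0)}\prod_{v\in S}H_v^{-s}.
  \end{equation*}
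\end{lemma}

\begin{proof}
  Since $\Ys_0(K_v)/T(K_v)$ is compact, there is $0\le\chi_v\in C_c^\infty(\Ys_0(K_v))$ with integral $1$ over every orbit. For $v\mid\infty$, multiply it by a radial bump function of $\bb\ne0$ with multiplicative integral $1$ on every ray. For finite $v$, multiply it by the indicator function of the points above $\Ufr(\Os_v)$ with $|a_{12}|_v=1$. The integral of $\Psi^{(s)}_{t,\delta}(W)B^{-s}$ over all $(t,\delta)$ is then $H^{-s}$ if the point lies in $\Ufr(\Os_K)$, and $0$ otherwise.
\end{proof}

We only consider test functions with supports in fixed compact sets and with nonarchimedean factors in fixed finite-dimensional spaces. Let $\|\Psi\|_n$ be the product of the $C^n$-norms of the $\Psi_v$. Implied constants depend on $\Psi$ only through such a norm.

\subsection{M\"obius inversion}

For a subspace $E\subset(\Os/\pi)^2$, let $[E]_i=1_{w_i\in E}-1_{w_i=0}$, and let $*$ denote the whole plane. The indicator function of primitivity at $\pi$ is
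\begin{equation*}
  \prod_i[*]_i-\sum_{\ell\in\{\ell_x,\ell_y\}}\sum_{k}[\ell]_i[\ell]_j\big([*]_k-[\ell]_k\big)-\sum_{\ell\in\mathbb P^1(\Os/\pi)}\prod_i[\ell]_i.
\end{equation*}
Expanding, we obtain $1$ plus a combination of \emph{types} with coefficients independent of $\pi$. A type is a triple other than $(*,*,*)$ with entries in $\{*,\ell,0\}$, which prescribe subspaces containing $w_1,w_2,w_3$. In a \emph{fixed} type, $\ell$ is a given axis. In a \emph{moving} type, no entry is $*$ and we sum over all $\ell$. The six fixed types with two entries $\ell$ and one entry $*$ are called \emph{principal}. They and the moving type $(\ell,\ell,\ell)$ have coefficient $-1$.

We attach the following numbers to a type. Let $\Delta_i$ be the index of its $i$-th entry, and $\Delta=\Delta_1\Delta_2\Delta_3$. Let $d_{ij}=|\pi|$ if exactly one of the entries $i,j$ is $\ell$. Let $M=|\pi|$ for fixed types involving $\ell$, and $\nu=|\pi|$ for moving types. In all other cases, $d_{ij},M,\nu$ are $1$. Finally, let $L=\max d_{ij}$. Their exponents to the base $|\pi|$ are as follows.
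\begin{equation}\label{eq:table}
  \begin{array}{l|cccc}
    &\Delta&L&M&\nu\\\hline
    \text{principal}&2&1&1&0\\
    \text{other fixed, with $\ell$}&\ge3&\le1&1&0\\
    \text{fixed, without $\ell$}&\ge2&0&0&0\\
    \text{moving $(\ell,\ell,\ell)$}&3&0&0&1\\
    \text{other moving}&\ge4&\le1&0&1
  \end{array}
\end{equation}

Let $\mb$ consist of a squarefree ideal $m$ and a type for each $\pi\mid m$. We extend these numbers and the coefficients $c_\mb\ll|m|^\eps$ multiplicatively, so that
\begin{equation*}
  d_{ij}\le L,\qquad d_{12}d_{13}d_{23}=L^2.
\end{equation*}
Let $m^*$ be the product of the primes of principal type. Let $m_x,m_y$ be the products of the primes of a fixed type involving $\ell_x,\ell_y$, so that $M=|m_xm_y|$.

Choosing the lines at the moving primes gives $O(\nu|m|^\eps)$ lattices $\Lambda=\Lambda_1\times\Lambda_2\times\Lambda_3$, where $\Lambda_i\subset\Os^2$ has index $\Delta_i$. Dropping the conditions $w_i\in\ell$ at the moving primes enlarges $\Lambda_i$ to a lattice $\Lambda_i^0=\alpha_i\Os\times\beta_i\Os$. We put $Q_i=P_i\Delta_i^{-1/2}$, so that
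\begin{equation*}
  B=\Delta R(Q_1Q_2Q_3)^2.
\end{equation*}
We have shown that
\begin{equation*}
  \Ns=\sum_\mb c_\mb\Ns_\mb,\qquad \Ns_\mb:=\Big\langle\sum_\Lambda\ \sum_{W\in\Lambda\text{ nondegenerate}}\Psi_{t,\delta}(W)\Big\rangle.
\end{equation*}

\section{Restrictions of the counting problem}\label{sec:restrictions}

We restrict first the test functions and then the size of $m$.

\subsection{Restricting the test functions}

For $I\subset\{1,2,3\}$, let $\phi^I$ be the Fourier transform of $\phi$ in the variables $w_i$ with $i\in I$, with kernel $\psi(\det(w_i,w_i'))$. It commutes with the action of $G$. We have
\begin{equation}\label{eq:twist}
  \Psi_{t,\delta}^I(W)=\Psi^I_{1,\delta}(t*W)\prod_{i\in I}X_iY_i,\qquad
  (t*W)_i=\begin{cases}(\sy_ix_i,\sx_iy_i),&i\in I,\\(x_i/\sx_i,y_i/\sy_i),&i\notin I.\end{cases}
\end{equation}
Let $s_i'=1-s_i$ for $i\in I$ and $s_i'=s_i$ otherwise, and put $\Sigma_I=s_1'+s_2'+s_3'$.

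Differentiating $\Psi_{t,\delta}$ along a positive one-parameter subgroup in $(t_v,\delta_v)$, for $v\mid\infty$, amounts to applying an Euler operator to $\Psi_v$. Hence every affine form in $s_1,s_2,s_3,z,u_v$ gives an operator on test functions that multiplies Mellin transforms by this form. For forms without any $u_v$, we use a fixed place $v_0\mid\infty$. These operators commute. Let $\Pi(\sbf)$ be the product of the forms
\begin{gather*}
  s_i-1,\quad 2s_i-1,\qquad \Sigma_I\pm z,\quad \Sigma_I\pm z-1\quad(I\ne\emptyset),\\
  u_v-\Sigma_I\quad(|I|=1,2),\qquad u_v\pm z-1+n/d_v\quad(n=0,1,2,3).
\end{gather*}
Its restriction $\Pi(s)$ to the diagonal vanishes in $\Re s>2/3$ only at $s=1,2$. We call $\Psi$ \emph{reduced} if $\Psi=\Pi(\partial)\Psi_0$ for the corresponding operator $\Pi(\partial)$. Implied constants then depend on norms of $\Psi_0$. All of this is symmetric in $\xb$ and $\yb$.

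\begin{lemma}\label{lem:reduced}
  Let $\Psi$ be reduced.
  \begin{enumerate}
  \item[(a)] For $W\in K^6$, we have $\Psi^I_{t,\delta}(W)=0$ if some $w_i=0$, or $\xb=0$, or $\yb=0$.
  \item[(b)] The integral of $\Psi_{t,\delta}$ over $w_i$ in an axis of $K_S^2$ vanishes.
  \item[(c)] Let $\sx_i=\underline{X_i}$ and $\sy_i=\underline{Y_i}$. With $\rho_i=(\delta\sx_i\sy_i)^{1/2}$ and $g_\xi=\sa(\underline\lambda)\sn(-\xi)\sa(\delta)$,
    \begin{equation*}
      \Psi_{t,\delta}(W)=R\int_{K_\infty}\Phi\big(\xi;(\rho_i^{-1}w_ig_\xi)_i\big)\ddd\xi.
    \end{equation*}
    Here, $\Phi$ has bounded support and derivatives, uniformly in $\delta$, and $|\xi_v|_v+\delta_v\gg1$ on its support. The function $\int\Phi(\xi;\cdot)\ddd\xi$ and its derivatives are $O(R^{-2})$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Each quantity in (a) and (b) is homogeneous along a one-parameter subgroup at $v_0$, for every test function. It is therefore annihilated by one Euler operator. For $w_i=0$ with $i\in I$ and for (b), scaling $w_i$ leads to the forms $s_i-1$ and $2s_i-1$. For $\xb=0$, vary $\lambda$ while fixing $\sx_i$ for $i\in I$ and $\sy_i$ for $i\notin I$; by \eqref{eq:twist}, this leads to $\Sigma_I-z$. The case $\yb=0$ is symmetric. If $I=\emptyset$, or if $w_i=0$ with $i\notin I$, the vanishing follows from the support of $\Psi$.

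  For (c), take $\Phi_v=\Psi_v(W,\xb\times\yb)$ at the finite places. At $v\mid\infty$, choose a bump function $\phi$ on $K_v$ with integral $1$ and set
  \begin{equation*}
    \Phi_v(\xi;\xb,\zb)=\Psi_v(\xb,\xi\xb+\delta_v\zb,\xb\times\zb)\,\phi\big(\zb\cdot\overline\xb/\xb\cdot\overline\xb\big).
  \end{equation*}
  Substituting $\zb=(\yb-\xi\xb)/\delta_v$ and integrating over $\xi$ gives the formula. The claims on the support hold because $\xb,\yb$ have size $\asymp1$ on the support of $\Psi_v$.

  The form $d_v(u_v+z)$ belongs to the subgroup that replaces $\Psi_v$ by $\Psi_v(\xb,\yb/\tau,\bb)$. This turns the smooth function $E(\delta_v)=\int\Phi_v\ddd\xi$ into $\tau^{d_v}E(\delta_v/\tau)$. Hence the four forms $d_v(u_v+z-1)+n$ together act on $E$ by $\prod_{n=0}^3(n-\delta_v\partial_{\delta_v})=\delta_v^4\partial_{\delta_v}^4$. Finally, $\prod_v\delta_v^4\ll R^{-2}$.
\end{proof}

\subsection{Restricting the M\"obius variable}

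\begin{lemma}\label{lem:large}
  We have $\Ns_\mb=0$ unless
  \begin{equation}\label{eq:nef}
    X_i\gg|\alpha_i|,\qquad Y_i\gg|\beta_i|,\qquad Q_iQ_j\gg d_{ij}^{-1/2},
  \end{equation}
  and these conditions imply $\|\tb\|\ll B$. For $\Ms\ge1$, we have
  \begin{equation*}
    \sum_{\Ms\le|m|<2\Ms}c_\mb\Ns_\mb\ll B^{1+\eps}/\Ms.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $W\in\Lambda$ be nondegenerate and in the support. Then $x_iy_i\ne0$, and checking each prime gives $(\Delta_i\Delta_j/d_{ij})^{1/2}\le|\det(w_i,w_j)|\ll P_iP_j$. This proves \eqref{eq:nef}. These conditions give $X_i,Y_i,P_iP_j\gg1$, and $\|\tb\|\ll B$ follows from $B=(P_iP_j)^2X_kY_k=R\prod_{i<j}P_iP_j$.

  For the last claim, we count pairs $(m,W)$ such that $W$ is primitive at no $\pi\mid m$. Form $\fb,\gb$ with $\bb=\xb\times\yb$. Both have nonzero entries with sum $0$, and $f_1g_2-f_2g_1=b_1b_2b_3$. Write $m=err'$, where every prime of $r$ divides two $x_i$, every prime of $r'$ divides two $y_i$, and every prime of $e$ divides $\bb$ or some $w_i$. Then $\fb'=\fb/(er)$ and $\gb'=\gb/(er')$ are integral, and
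  \begin{equation*}
    r\mid g_1'g_2'g_3',\qquad r'\mid f_1'f_2'f_3'.
  \end{equation*}
  Thus $e,\fb',\gb'$ determine $(m,W)$ up to $O(B^\eps)$ choices. Since $r^2\mid x_1x_2x_3$, the nonzero integer $n=f_1'g_2'-f_2'g_1'$ divides $ef_1'f_2'f_3'$. Likewise, it divides $eg_1'g_2'g_3'$.

  Fix $e$ and dyadic ranges for $|r|,|r'|$. This fixes the sizes of $\fb',\gb'$ at each place up to constants, with $\|\fb'\|\|\gb'\|\asymp B/(|e|\Ms)$. By symmetry, assume $\|\fb'\|\ll\|\gb'\|$. There are $O(\|\fb'\|^2/|h|^2)$ vectors $\fb'$ with content $h$. Each admits $O(B^\eps)$ values of $n$, and then $O(|h|\|\gb'\|/\|\fb'\|)$ vectors $\gb'$. Summing over $h$ and $e$ completes the proof.
\end{proof}

\section{Computation of the secondary contribution}\label{sec:secondary}

We now study the explicit terms that Poisson summation will produce. For $I\ne\emptyset$, let $\Lambda^I$ arise from $\Lambda$ by replacing $\Lambda_i$ with its dual $(\det\Lambda_i)^{-1}\Lambda_i$ for $i\in I$. Consider the $T(K)$-orbits
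\begin{align*}
  \Omega_I&=\{W: p_1=p_2=p_3\text{ is not an axis}\},\\
  \Omega_{I,\ell}&=\{W:p_i=p_j=\ell,\ p_k\text{ is not an axis}\}\qquad(I=\{i,j\},\ \ell\text{ an axis}).
\end{align*}
For $\Omega=\Omega_I$ or $\Omega_{I,\ell}$, define $\Ss_I$ or $\Ss_{I,\ell}$ as
\begin{equation*}
  \Ss(\mb;\tb):=\Big\langle\prod_{i\in I}\Delta_i^{-1}\sum_\Lambda\sum_{W\in\Lambda^I\cap\Omega}\Psi^I_{t,\delta}(W)\Big\rangle.
\end{equation*}

For a Schwartz--Bruhat function $\phi$ on $K_v^6$ and the orbit $\Omega_I$, let
\begin{equation*}
  J_v(\phi)=\int\phi^I\big((k_i(1,\xi))_i\big)\prod_i|k_i|_v^{2s_i'}\,|\xi|_v^{\Sigma_I+z}\ddd^\times k\ddd^\times\xi.
\end{equation*}
For $\Omega_{\{1,2\},\ell_x}$, put $\vartheta=s_1'+s_2'-z$ and let
\begin{equation*}
  J_v(\phi)=\int\phi^I\big((0,k_1),(0,k_2),(k_3,k_4)\big)|k_1|_v^{2s_1'}|k_2|_v^{2s_2'}|k_3|_v^{s_3+\vartheta}|k_4|_v^{s_3-\vartheta}\ddd^\times k.
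\end{equation*}
The other $\Omega_{I,\ell}$ are symmetric. These integrals converge if all $s_i'$ and $\Sigma_I\pm z$, respectively $s_3\pm\vartheta$, have positive real part.

Let $\phi_\pi$ be the function given by the type at $\pi$, and the indicator function of $\Os_\pi^6$ for $\pi\nmid m$. For finite $v\in S$, let $\phi_v=\Psi_v(W,\xb\times\yb)$. Suppose that the real parts just listed are large, and that the $\Re u_v$ are large in terms of them. By \eqref{eq:twist} and unfolding, the Mellin transform of $\Ss$ is then a positive constant times
\begin{equation}\label{eq:euler}
  \prod_{v\mid\infty}J_v^*\prod_{v\nmid\infty}J_v(\phi_v),\qquad J_v^*=\int_0^\infty J_v\big((\Psi_v)_{1,\delta}\big)|\delta|_v^{u_v-s_1-s_2-s_3}\frac{\mathrm d\delta}\delta.
\end{equation}
For $|I|\ge2$, we study this for $\Re\sbf$ near the point $\sigma_I=(\frac34,\frac34,\frac34,0,(\frac34)_v)$. For $I=\{k\}$, we define $\sigma_I$ in the same way, except that $s_i=s_j=\frac5{12}$. At $\sigma_I$, we have $\Sigma_I=\frac{13}{12},\frac54,\frac34$ for $|I|=1,2,3$.

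\subsection{$\pi$-adic densities}

The \emph{critical type} of $\Ss_{\{i,j\}}$ is the moving type $(\ell,\ell,\ell)$. That of $\Ss_{\{i,j\},\ell}$ is the principal type with $\ell$ in the positions $i,j$.

\begin{lemma}\label{lem:padic}
  We have $\prod_\pi J_\pi(\phi_\pi)=\zeta_\Omega(\sbf)\prod_{\pi\mid m}e_\pi(\sbf)$, where $\zeta_\Omega$ is
  \begin{equation*}
    \frac{\zeta^S(\Sigma_I+z)\zeta^S(\Sigma_I-z)}{\zeta^S(2\Sigma_I)}\prod_i\zeta^S(2s_i')\quad\text{or}\quad\zeta^S(2s_1')\zeta^S(2s_2')\zeta^S(s_3+\vartheta)\zeta^S(s_3-\vartheta).
  \end{equation*}
  Let $|I|\ge2$ and $\Re\sbf$ be near $\sigma_I$. For the critical type, $e_\pi=|\pi|^{2-2s_i-2s_j}+O(|\pi|^{-9/8})$. In all other cases, $e_\pi\ll|\pi|^{-9/8}$.
\end{lemma}

\begin{proof}
  Write $e_\pi=e_\pi'\prod_i\Delta_i^{-s_i}$, with the $\Delta_i$ of the type. For $\Omega_I$ and a fixed type, integrating over $k$ and summing over $n=\operatorname{ord}_\pi\xi$ gives
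  \begin{equation*}
    J_\pi(\phi_\pi)=\prod_i\frac{\Delta_i^{-s_i}}{1-|\pi|^{-2s_i'}}\sum_{n\in\mathbb Z}|\pi|^{-nz-\sum_i|n-n_i|s_i'}.
  \end{equation*}
  Here, $n_i=\pm1$ for an entry $\ell$, and $n_i=0$ otherwise. This gives the factor for $\pi\nmid m$, and $e_\pi'\ll|\pi|^{|\Re z|}$. For a moving type, $(1,\xi)$ reduces to exactly one of the $|\pi|+1$ lines. Hence $e_\pi'=|\pi|^\sigma+|\pi|^{1-\sigma}$, where $\sigma$ is the sum of the $s_i'$ over the entries $\ell$.

  For $\Omega_{\{1,2\},\ell_x}$, the integral factors over the three vectors. An entry $\ell_x$ in position $1,2,3$ contributes the factor $|\pi|^{s_1'},|\pi|^{s_2'},|\pi|^{-\vartheta}$ to $e_\pi'$, and an entry $\ell_y$ contributes the inverse factor. Any other line contributes $O(1)$ near $\sigma_I$.

  By \eqref{eq:table}, all terms except the stated one are $O(|\pi|^{-5/4})$ at $\sigma_I$.
\end{proof}

\subsection{Archimedean densities}

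For $0<\Re2s'<1$ and a function $\phi$ on $K_v^2$, Tate's local functional equation gives
\begin{equation}\label{eq:tate}
  \int\widehat\phi(kw)|k|_v^{2s'}\ddd^\times k=\gamma_v(2s')\int\phi(w')|\det(w,w')|_v^{-2s'}\ddd w'.
\end{equation}
In this strip, $\gamma_v$ is holomorphic, of polynomial growth, and positive for real arguments.

\begin{lemma}\label{lem:arch}
  For $\Re\sbf$ near $\sigma_I$, and also for all larger $\Re u_v$, the integral $J_v^*$ continues meromorphically with polynomial growth. For $\Omega_{I,\ell}$, it is holomorphic. For $\Omega_I$, it has at most a simple pole along $u_v=\Sigma_I$. If $|I|=3$ and $\Psi=\Psi^{(3/4)}$, the residue at $\sbf=\sigma_I$ is positive.
\end{lemma}

\begin{proof}
  Only small $\delta$ matter, so that all $x_i,y_i$ have size $\asymp1$ on the support. Apply \eqref{eq:tate} for $i\in I$. For $\Omega_{I,\ell}$, we get $J_v\ll|\delta|_v^2$, the volume of the support. This suffices since $2+\frac34-\frac94>0$.

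  For $\Omega_I$ with $|I|\le2$, substitute $y_i/x_i=\xi+\delta\eta_i$ for $i\in I$. This gives
  \begin{equation*}
    J_v=|\delta|_v^{\sum_{i\in I}(1-2s_i')}E(\delta),
  \end{equation*}
  with $E$ smooth near $0\in\RR$. Changing the signs of $\delta$ and all $\eta_i$ fixes $W$ and changes the sign of $\bb$. Hence $E$ is even, and $E(\delta)=E(0)+O(|\delta|_v)$.

  For $|I|=3$, substitute $y_i/x_i=\xi_0+\delta\eta_i$ with $\eta_3=0$, and $\xi=\xi_0+\delta\eta$. We get the same formula, where $E(\delta)$ is $\prod_i\gamma_v(2s_i')$ times the integral of
  \begin{equation*}
    \Psi_v(W,\bb)\,|\xi_0+\delta\eta|_v^{\Sigma_I+z-1}\prod_i|x_i|_v^{1-2s_i'}|\eta-\eta_i|_v^{-2s_i'}.
  \end{equation*}
  All variables except $\eta$ are bounded, and $2\Re\Sigma_I$ is close to $3/2$. Separating small and large $\delta\eta$, we find $E(\delta)=E(0)+O(|\delta|_v^{1/4})$. The integrand of $E(0)$ involves the values of $\Psi_v$ above $D$, which gives the positivity.

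  In both cases, $J_v^*=\int E(\delta)|\delta|_v^{u_v-\Sigma_I}\ddd\delta/\delta$. The claim follows because $u_v-\Sigma_I=-\frac13,-\frac12,0$ at $\sigma_I$ for $|I|=1,2,3$.
\end{proof}

\subsection{The size of the explicit terms}

Let $m_c$ be the product of the primes of critical type.

\begin{lemma}\label{lem:explicit}
  Let $\Psi$ be reduced. For some $\kappa>0$, we have
  \begin{align*}
    \Ss_{\{1,2,3\}}&\ll B^{3/4}R^\eps|m|^{-10/9}\,\|(P_1^2/R,P_2^2/R,P_3^2/R,\lambda)\|^{-\kappa},\\
    \Ss_{\{i,j\}},\ \Ss_{\{i,j\},\ell}&\ll B^{3/4}|m|^{-1+\eps}|m/m_c|^{-1/9}\,\|(P_i/|m_c|,P_j/|m_c|,P_k,\lambda,R)\|^{-\kappa},\\
    \Ss_{\{k\}}&\ll B^{3/4-\kappa}|m|^{-10/9}(Q_iQ_jd_{ij}^{1/2})^{-2/3}.
  \end{align*}
\end{lemma}

\begin{proof}
  Apply Mellin inversion to \eqref{eq:euler}. Move first $s_i,z$ and then the $u_v$ to a point near $\sigma_I$. We keep $\Re\Sigma_I>1/2$, so that $1/\zeta^S(2\Sigma_I)$ is bounded. The factor $\Pi(\sbf)$ cancels all poles except $u_v=\Sigma_{\{1,2,3\}}$. The integrand decays rapidly, since it has polynomial growth for every test function and we may apply further Euler operators.

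  For $|I|=3$, stop at $\Re u_v=\Re\Sigma_I+\eps$ and vary $\Re s_i,\Re z$ in both directions. For $|I|=2$, vary all real parts in both directions. Lemma~\ref{lem:padic} then gives the first two bounds.

  For $I=\{k\}$, the point $\sigma_I$ gives the bound $(B/\Delta)^{3/4}(Q_iQ_j)^{-2/3}\prod_{\pi\mid m}\sup|e_\pi'|$. By \eqref{eq:table} and the formulas for $e_\pi'$, every type satisfies $\Delta^{-3/4}d_{ij}^{1/3}e_\pi'\ll|\pi|^{-7/6}$. It remains to decrease all $\Re s_i$ and $\Re u_v$ by $\kappa$.
\end{proof}

\section{Estimation of the remainder}\label{sec:remainder}

Let $\Ss^+_\mb$ be the sum of the ten terms $\Ss_I,\Ss_{I,\ell}$ with $|I|\ge2$. This section is devoted to the following estimate.

\begin{prop}\label{prop:main}
  There are $\kappa>0$ and $n$ such that, for $\Psi=\Pi(\partial)\Psi_0$ and all $\tb$,
  \begin{equation*}
    \sum_\mb c_\mb(\Ns_\mb-\Ss_\mb^+)\ll\|\Psi_0\|_n\,B^{3/4}\|\tb\|^{-\kappa}.
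  \end{equation*}
\end{prop}

\subsection{First reductions}\label{sec:reductions}

It suffices to bound the part $\Ms\le|m|<2\Ms$ by $\|\Psi_0\|_nB^{3/4}\Bs^{-\kappa}$, where $\Bs=2\Ms\|\tb\|$. Suppose that no $n$ and $\kappa$ work. Then for every $n$ there are $\Psi_0,\Ms,\tb$, with all $\Psi_{0,v}$ of $C^n$-norm $1$, for which this part exceeds $nB^{3/4}\Bs^{-1/n}$. Along this sequence, $\Bs\to\infty$ and every derivative of $\Psi_0$ stays bounded. We obtain a contradiction if we show that, along a subsequence, the part is \emph{negligible}, meaning $O(B^{3/4}\Bs^{-c})$ for some $c>0$.

We write $A\lesssim A'$ if $A\ll_\eps\Bs^\eps A'$ for all $\eps>0$, and $A\approx A'$ if $A\lesssim A'\lesssim A$. Passing to subsequences, we assume that $\log A/\log\Bs$ converges for each of the finitely many parameters $A$ below. Thus either $A\lesssim A'$ or $A\ge\Bs^cA'$. When a sum splits into $\lesssim1$ parts, it suffices to treat the largest one.

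In this way, we restrict to a \emph{family} of $\mb$ in which, for each type, the product of the primes of that type has its norm in a given dyadic interval. It has $\lesssim|m|$ members. When estimating an average $\langle\cdot\rangle$, we absorb an element of a compact subset of $T(K_S)$ into $\Psi$, so that Lemma~\ref{lem:reduced}(c) applies.

By Lemma~\ref{lem:explicit}, a term of $\Ss^+_\mb$ has a negligible sum over the family unless
\begin{align}
  &|m|\approx\lambda\approx1,\quad P_1^2\approx P_2^2\approx P_3^2\approx R&&(|I|=3),\label{eq:ray3}\\
  &|m|\approx|m_c|\approx P_i\approx P_j,\quad P_k\approx\lambda\approx R\approx1&&(I=\{i,j\}).\label{eq:ray2}
\end{align}
These ten conditions exclude each other, and each implies
\begin{equation}\label{eq:admissible}
  |m|\lesssim B^{1/4},\qquad X_i\gtrsim|\alpha_i|,\qquad Y_i\gtrsim|\beta_i|,\qquad Q_iQ_j\gtrsim d_{ij}^{-1/2}.
\end{equation}
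By Lemma~\ref{lem:large}, we may therefore assume \eqref{eq:admissible}. (For the first inequality, we apply the lemma before splitting into families.) In particular, $B\ge\Bs^c$.

\begin{lemma}\label{lem:ray}
  If \eqref{eq:ray2} holds for some $\Ss_{I,\ell}$, then the family is negligible.
\end{lemma}

\begin{proof}
  Let $I=\{1,2\}$ and $\ell=\ell_x$. The variables $x_1,x_2,x_3,y_3$ take $\lesssim1$ values. The variables $y_1,y_2$ run smoothly through boxes of volume $\approx|m|$, in residue classes to moduli of norm $\approx1$. For $x_1x_2x_3y_3\ne0$, only $\lesssim|m|$ points are degenerate, and we add them to $\Ns_\mb$. We also add the points with $x_1x_2=0$ and $x_3y_3\ne0$, which contribute $O(1)$ by Poisson summation and Lemma~\ref{lem:reduced}(b).

  Now apply Poisson summation in $w_1,w_2$. Dual vectors outside $\ell_x$ contribute $O(1)$, and zero vectors contribute nothing. Hence $\Ns_\mb-\Ss_{I,\ell}\lesssim|m|$, and the total is $\lesssim|m|^2\approx B^{1/2}$.
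\end{proof}

From now on, we exclude this case.

\subsection{Poisson summation}

On the support of $\Psi_{t,\delta}$, no three of the lines $p_1,p_2,p_3,\ell_x,\ell_y$ coincide. We detect nondegeneracy by inclusion--exclusion over sets $\Cs$ of disjoint pairs of these lines that are required to coincide. An index $i$ is \emph{free} if $p_i$ does not occur in $\Cs$. Let $I=I(\Cs)$ be the set of free $i$ with $Q_i>1$, for a fixed member of the family. We apply Poisson summation in the $w_i$ with $i\in I$.

By Lemma~\ref{lem:reduced}(a), the terms of rank at most $1$ add up to $0$ or to $\Ss_I$. For $|I|=1$, this is negligible by Lemma~\ref{lem:explicit} and \eqref{eq:admissible}. For $|I|\ge2$, we have $\Cs=\emptyset$, and $\Ss_I$ cancels against its copy in $\Ss_\mb^+$. All other terms of $\Ss^+_\mb$ are negligible, because \eqref{eq:ray3} or \eqref{eq:ray2} for $\Ss_{I'}$ forces $I(\emptyset)=I'$.

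It remains to show, for each $\Cs$, that
\begin{equation}\label{eq:rank2}
  \sum_\mb c_\mb R\int F(\xi;g_\xi)\ddd\xi,\qquad F(\xi;g):=\prod_{i\in I}Q_i^2\sum_\Lambda\sum_W\Phi^I\big(\xi;(\rho_i^{\pm1}w_ig)_i\big),
\end{equation}
is negligible. Here, the sign is $+$ for $i\in I$, and $W\in\Lambda^I$ has rank $2$, has all $w_i\ne0$, and satisfies $\Cs$. We truncate $\Phi^I$ smoothly at a radius $\approx1$, independently of $\xi$, with an error smaller than every power of $\Bs^{-1}$.

If $R\ge\Bs^c$, then some $\delta_v$ is small, so the sets $\Cs$ involving an axis contribute nothing. For the other $\Cs$, the function $F$ is left invariant under
\begin{equation*}
  \Gamma=\{\gamma\in\SL_2(\Os): m_y\mid\gamma_{12},\ m_x\mid\gamma_{21}\},
\end{equation*}
which has index $\lesssim M$ and permutes the lattices $\Lambda$. The summand $F_\Lambda$ is invariant under the principal congruence subgroup $\Gamma'$ of level $m$.

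For a line $p\subset K^2$ with $\Lambda_i\cap p=\Os w$, put
\begin{equation*}
  h_i(p,g)=\Delta_i/\|wg\|^2,\qquad h_i(g)=\max_ph_i(p,g)\gg1.
\end{equation*}

\begin{lemma}\label{lem:lattices}
  Let $A,A'>0$, and put $d_{ii}=1$.
  \begin{enumerate}
  \item[(a)] We have $h_i(p,g)\le d_{ij}h_j(p,g)$, and $h_i(p,g)h_j(p',g)\le d_{ij}$ for $p\ne p'$.
  \item[(b)] There are $O(1+1/A)$ lines with $h_i(p,g)\ge A$.
  \item[(c)] On average over $\Gamma'\backslash G$, there are $O(1/A)$ such lines, and $O(1/(AA'))$ pairs $p\ne p'$ with $h_i(p,g)\ge A$ and $h_j(p',g)\ge A'$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  An entry $\ell$ at $\pi$ multiplies $h_i(p,g)$ by $|\pi|$ if $p$ reduces to $\ell$, and by $|\pi|^{-1}$ otherwise. An entry $0$ has no effect. Together with $\Delta_i\le|\det(w,w')|\le\|wg\|\|w'g\|$ for independent $w,w'\in\Lambda_i$, this gives (a).

  Rescale $\Lambda_jg$ to covolume $1$ and divide it into rows parallel to $pg$, where $h=h_j(p,g)$. The lines with $h_j\ge A'$ have generators in a ball of volume $\asymp1/A'$. This ball meets $O((A'h)^{-1/2})$ rows not passing through $0$, each in $O(1+(h/A')^{1/2})$ points. Choosing $p$ with $h\gg1$ gives (b). On average over the compact orbits of the unipotent group fixing $p$, the summand $1$ disappears. With Siegel's mean value formula, this gives (c).
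\end{proof}

Counting the nonzero lattice points on each line, we see that given $\Lambda,p_1,p_2,p_3$ contribute
\begin{equation}\label{eq:triple}
  \lesssim\prod_iQ_i\,h_i(p_i,g)^{1/2}
\end{equation}
to $F$ and to its derivatives. They contribute nothing unless $h_i(p_i,g)\gtrsim Q_i^{-2}$ for all $i$, and
\begin{equation}\label{eq:free}
  h_i(p_i,g)\gtrsim\max\{Q_i,Q_i^{-1}\}^2\quad\text{for free $i$.}
\end{equation}
Hence there are $\lesssim1$ choices for each $p_i$, except for the \emph{low} lines $p=p_i=p_j$ of a pair in $\Cs$, by which we mean those with $h_i(p,g),h_j(p,g)\le2$. For these, Lemma~\ref{lem:lattices}(b) gives
\begin{equation}\label{eq:low}
  \sum_p\big(h_i(p,g)h_j(p,g)\big)^{1/2}\lesssim1.
\end{equation}
For $\int F(\xi;g)\ddd\xi$ with $g$ fixed, the bound \eqref{eq:triple} improves by a factor $R^{-2}$.

\subsection{A pointwise bound}

\begin{lemma}\label{lem:pointwise}
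  Let $g=g_{\xi'}$ with $\xi'$ bounded, and let $h(g)$ be the median of the three $h_i(g)$. Then
  \begin{equation*}
    F(\xi;g)\lesssim Q_1Q_2Q_3\sum_\Lambda(Lh(g))^{1/2}\lesssim R^{1/3}B^{2/3}|m|^{-2/3}|m/m^*|^{-1/6}.
  \end{equation*}
\end{lemma}

\begin{proof}
  In rank $2$, some $p_k$ differs from both $p_i$ and $p_j$. Lemma~\ref{lem:lattices}(a) bounds the product of the three heights in \eqref{eq:triple} by $L\min\{h_i(g),h_j(g)\}\le Lh(g)$. For low lines, use \eqref{eq:low} and $h_k(g)\le Lh(g)$. This proves the first bound.

  Let $h_i^0$ be the height attached to $\Lambda_i^0$, and let $\nu_i=[\Lambda_i^0:\Lambda_i]$. For a fixed line $p$, the average of $h_i(p,g)$ over $\Lambda$ is $h_i^0(p,g)$, and that of $h_i(p,g)^{1/2}$ is $\lesssim(h_i^0(p,g)/\nu_i)^{1/2}$. We use the first fact for $\nu_i^{-1}\ll h_i^0(p,g)\le1$ and the second for $h_i^0(p,g)>1$. By Lemma~\ref{lem:lattices}(b), the average of $h_i(g)^{1/2}$ is thus $\lesssim1+(R\eta_i)^{1/2}$, where
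  \begin{equation}\label{eq:eta}
    \eta_i:=\frac{h_i^0(\sa(\underline\lambda))}{\nu_i}=\frac1{\nu_i}\max\left\{\frac{\lambda|\alpha_i|}{|\beta_i|},\frac{|\beta_i|}{\lambda|\alpha_i|}\right\}\lesssim\frac{X_iY_i}{\Delta_i}=RQ_i^2
  \end{equation}
  by \eqref{eq:admissible}. If all $\eta_i\ge1$, their product is $\lesssim R^2B/\Delta$. Otherwise, let $\eta_j$ be the smallest. Then $\prod_i\max\{1,\eta_i\}\le\prod_i\eta_i/\eta_j\le M^2E$, where $E$ is the contribution of the moving primes to $\Delta/\nu^3$.

  Since $h(g)^3\le L\prod_ih_i(g)$, H\"older's inequality bounds the middle expression of the lemma by
  \begin{equation*}
    \lesssim\nu(B/\Delta)^{1/2}L^{2/3}\big(R^2B/\Delta+M^2E\big)^{1/6}.
  \end{equation*}
  By \eqref{eq:table}, this is $\ll(R^{1/3}B^{2/3}|m|^{-2/3}+B^{1/2})|m/m^*|^{-1/6}$. Finally, use $|m|\lesssim B^{1/4}$.
\end{proof}

\begin{lemma}\label{lem:thick}
  The sum \eqref{eq:rank2} is negligible unless
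  \begin{equation}\label{eq:thick}
    R\ge\Bs^c\qquad\text{and}\qquad|m_x|^{-1}\lesssim\lambda\lesssim|m_y|.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $R\approx1$. The second bound in Lemma~\ref{lem:pointwise} suffices unless $|m|\approx|m^*|\approx B^{1/4}$. In that case, $Q_1Q_2Q_3\approx L\approx|m|$ and $h_i(g)\approx\eta_i\lesssim Q_i^2$. The first bound suffices unless $h(g)\gtrsim|m|$. After renumbering, this forces $\eta_1\approx\eta_2\approx Q_1^2\approx Q_2^2\approx|m|$ and $\eta_3\approx Q_3\approx1$. Hence $d_{13}\approx d_{23}\approx|m|$ and $d_{12}\approx1$, so that $\Delta_3\approx1$. By \eqref{eq:eta}, we have $\lambda\approx1$, and one of $|m_x|,|m_y|$ is $\approx|m|$. This is the case excluded after Lemma~\ref{lem:ray}.

  Now let $R\ge\Bs^c$ and, by symmetry, $\lambda\ge\Bs^c|m_y|$. We have $g_{\xi'}=\sn(-\underline\lambda\xi')\sa(\underline\lambda\delta)$. Hence $\xi'\mapsto F(\xi;g_{\xi'})$ is periodic under $\underline\lambda^{-1}\mathfrak b$, for a fractional $\Os_K$-ideal $\mathfrak b$ of norm $\asymp|m_y|$. Its nonzero frequencies have size at least $\Bs^c$, and we discard them by integrating by parts in $\xi$. The zero frequency is an average of $R\int F(\xi;g_{\xi'})\ddd\xi$ over bounded $\xi'$. By Lemma~\ref{lem:pointwise} with the additional factor $R^{-2}$, its sum over the family is $\lesssim R^{-2/3}B^{3/4}$.
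\end{proof}

\subsection{Equidistribution of horocycles}

Assume \eqref{eq:thick}. We split $F$ into $\lesssim1$ \emph{blocks}, according to the coincidences among the $p_i$ and a smooth dyadic partition $\max\{1,h_i(p_i,g)\}\asymp A_i$. We denote a block by $F$ again, and renumber so that $p_3\ne p_1,p_2$ and $A_1\ge A_2$.

We use two facts from representation theory. Quotients of $G$ by congruence subgroups carry the probability measure, and $\Sob$ is an $L^2$-Sobolev norm of fixed large order in the archimedean directions.

First, the bound $7/64$ towards the Ramanujan conjecture \cite{BB11} implies the following; see \cite[\S 9.1]{Ven10}. If $f_1,f_2$ are functions on a congruence quotient, $f_1$ has mean zero, and $g\in\SL_2(K_\infty)$, then, uniformly in the level,
\begin{equation}\label{eq:mixing}
  \int f_1(xg)f_2(x)\ddd x\ll\|g\|^{-3/4}\Sob(f_1)\Sob(f_2).
\end{equation}

Second, if $\Gamma''\subset G$ is discrete and solvable, then $L^2(\Gamma''\backslash G)$ is tempered. By \cite{CHH88}, the matrix coefficients of its spherical unit vectors are $O(\|g\|^{-1+\eps})$.

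\begin{lemma}\label{lem:horocycle}
  Every block satisfies
  \begin{equation*}
    R\int F(\xi;g_\xi)\ddd\xi\lesssim\nu\left(\frac{BMA_2}\Delta\right)^{1/2}\left(1+\frac R{MA_1}\right)^{1/8}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $1_p(g)$ indicate that $h_1(p,g)\gtrsim A_1$ and that $h_3(p',g)\gtrsim A_3$ for some $p'\ne p$. Put $1_\Lambda=\sum_p1_p$ if $A_1>1$. If $A_1=1$, let $1_\Lambda$ indicate that $h_3(g)\gtrsim A_3$. By \eqref{eq:triple}--\eqref{eq:low}, $F_\Lambda$ and its derivatives are
  \begin{equation}\label{eq:majorant}
    \lesssim Q_1Q_2Q_3(A_1A_2A_3)^{1/2}1_\Lambda.
  \end{equation}
  By Lemma~\ref{lem:lattices}, $1_\Lambda$ is $\lesssim1$ and has mean $\lesssim1/(A_1A_3)$. Using the gain of $R^{-2}$, the mean of $F$ over $\Gamma\backslash G$ contributes $\lesssim R^{-1}\nu Q_1Q_2Q_3A_2^{1/2}$. This is acceptable, and we subtract it.

  \emph{Factorization.} Write $\delta=\tau_1\tau_0\tau_2$, where the $\tau_j$ are nonnegative real powers of $\delta$. We choose them so that $R_j=|\tau_j|^{-1}$ satisfy $R_1\le M$, $R_2\le A_1$ and $R_0\le1+R/(MA_1)$. For $b_1,b_2\in\SL_2(K_\infty)$ near $1$, write $b_1\left(\begin{smallmatrix}\tau_0&0\\0&1\end{smallmatrix}\right)b_2=\left(\begin{smallmatrix}*&\beta\omega\\\gamma&\omega\end{smallmatrix}\right)$, where $\omega$ is near $1$. Then
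  \begin{equation*}
    \sa(\underline\lambda)\sn(-\xi)\sa(\tau_1)\,b_1\,\sa(\tau_0)\,b_2\,\sa(\tau_2)=g_{\xi-\tau_1\beta}\,b',\qquad b'=\begin{pmatrix}1/\omega&0\\\tau_2\gamma&\omega\end{pmatrix}.
  \end{equation*}
  We shift $\xi$ by $\tau_1\beta$ in our integral and average over $b_1,b_2$ with bump functions. The function $F(\xi-\tau_1\beta;gb'^{-1})$ is smooth in $(\xi,b_1,b_2)$, with derivatives controlled by \eqref{eq:majorant}. We separate these three variables from $g$ and from each other by a rapidly convergent Fourier series.

  Thus it suffices to consider a function $F=\sum_\Lambda F_\Lambda$ of $g$ alone that satisfies \eqref{eq:majorant}, and bump functions $\phi,\chi_1,\chi_2$. We extend $\chi_1,\chi_2$ to $G$ using a small compact open subgroup at the finite places. Put
  \begin{gather*}
    F^*(g)=\int\chi_2(b)F(gb\,\sa(\tau_2))\ddd b,\\
    f(g)=\int\phi(\xi)\chi_1(\sa(\tau_1)^{-1}\sn(\xi)g)\ddd\xi,\qquad f^*(g)=\sum_{\gamma\in\Gamma}f(\sa(\underline\lambda)^{-1}\gamma g).
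  \end{gather*}
  After unfolding, the integral to be estimated is $\vol(\Gamma\backslash G)$ times the mean of $f^*(g)F^*(g\,\sa(\tau_0))$, with the mean of $F^*$ subtracted from $F^*$. By \eqref{eq:mixing}, it is
  \begin{equation}\label{eq:three}
    \lesssim MR_0^{-3/8}\Sob(F^*)\Sob(f^*).
  \end{equation}
  In both norms, the derivatives fall on $\chi_1$ and $\chi_2$.

  \emph{The norm of $F^*$.} Let $A_1>1$. Define $1_p^*$ like $F^*$, with $\chi_2$ replaced by a majorant that is bi-invariant under the maximal compact subgroup. The stabilizer $\Gamma_p'$ is solvable and $1_p$ is spherical, so $\|1_p^*\|\lesssim R_2^{-1/2}\|1_p\|$ in $L^2(\Gamma_p'\backslash G)$. On the support of $1_p^*$, we have $h_1(p,g)\gtrsim A_1/R_2\ge1$. Hence only $\lesssim1$ of the $1_p^*$ are nonzero at any point, and $\sum_p1_p^*$ has mean square $\lesssim1/(R_2A_1A_3)$. Summing over $\Lambda$ gives
  \begin{equation*}
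    \Sob(F^*)\lesssim\nu Q_1Q_2Q_3(A_2/R_2)^{1/2}.
  \end{equation*}
  For $A_1=1$, this is immediate from \eqref{eq:majorant}.

  \emph{The norm of $f^*$.} The function $f$ and its derivatives are $O(1/R_1)$. They are supported in a bi-invariant ball $U$ of volume $\asymp R_1$, whose elements have entries $O(\tau_1^{-1/2})$. By temperedness, $\vol(U\cap gU)\lesssim R_1/\|g\|$, and this volume vanishes unless $\|g\|\ll R_1$.

  We claim that $\lesssim A+A^2/M$ elements $\sa(\underline\lambda)^{-1}\gamma\,\sa(\underline\lambda)$ with $\gamma\in\Gamma$ have all entries in a box of volume $A\gg1$. If $\gamma_{12}\gamma_{21}=0$, the diagonal entries are units, and \eqref{eq:thick} gives the bound $A$. The same bound holds if $\gamma_{11}\gamma_{22}=0$. Otherwise, there are $O(A^2/M)$ values of $\gamma_{12}\gamma_{21}$, and each determines $\gamma$ up to $\lesssim1$ choices.

  Summing dyadically, $|f^*|^2$ has mean $\lesssim(MR_1)^{-1}(1+R_1/M)$. Hence $\Sob(f^*)\lesssim(MR_1)^{-1/2}$. Now insert both bounds in \eqref{eq:three} and use $R^{1/2}Q_1Q_2Q_3=(B/\Delta)^{1/2}$.
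\end{proof}

\begin{lemma}\label{lem:critical}
  The sum of a block over the family is negligible unless $p_1=p_2$ and
  \begin{equation}\label{eq:critical}
    |m|\approx|m^*|\approx M\approx A_1\approx A_2\approx B^{1/4},\quad A_3\approx d_{12}\approx Q_3\approx1,\quad R\lesssim M^2.
  \end{equation}
\end{lemma}

\begin{proof}
  We claim that $(Q_1Q_2Q_3)^{-2}\lesssim(L/A_2)^2$ and $A_2\lesssim L$. For $A_2=1$, this follows by multiplying the three inequalities for $Q_iQ_j$ in \eqref{eq:admissible}. For $A_2>1$, Lemma~\ref{lem:lattices}(a) gives $A_1A_3\lesssim d_{13}$ and $A_2A_3\lesssim d_{23}$, so that
  \begin{equation}\label{eq:A2}
    A_2A_3\lesssim(d_{13}d_{23})^{1/2}=Ld_{12}^{-1/2}.
  \end{equation}
  The claim follows since $(Q_1Q_2Q_3)^{-2}\lesssim d_{12}A_3$ by \eqref{eq:admissible} and \eqref{eq:free}.

  Hence $R/(MA_1)\lesssim(L/A_2)^3B/(\Delta ML)$. By \eqref{eq:table} and $|m|\lesssim B^{1/4}$, the bound in Lemma~\ref{lem:horocycle} is
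  \begin{equation*}
    \lesssim\nu\left(\frac{BML}\Delta\right)^{1/2}\left(1+\frac B{\Delta ML}\right)^{1/8}\left(\frac{A_2}L\right)^{1/8}\lesssim\frac{B^{5/8}}{|m|^{1/2}}\left(\frac{|m^*|A_2}{|m|L}\right)^{1/8}.
  \end{equation*}
  This suffices unless $|m|\approx|m^*|\approx B^{1/4}$ and $A_2\approx L$. In that case, \eqref{eq:A2}, \eqref{eq:free} and \eqref{eq:admissible} give \eqref{eq:critical}. Since $A_1A_2\ge\Bs^cd_{12}$, Lemma~\ref{lem:lattices}(a) forces $p_1=p_2$.
\end{proof}

\subsection{Kloosterman fractions}

The next lemma completes the proof of Proposition~\ref{prop:main}. It uses Weil's bound over number fields \cite[\S 5]{BM95},
\begin{equation*}
  \sum_{y\in(\Os/f)^\times}\psi\big((ay+b\overline y)/f\big)\ll|f|^{1/2+\eps}|\gcd(a,b,f)|^{1/2}.
\end{equation*}

\begin{lemma}
  The blocks with $p_1=p_2$ and \eqref{eq:critical} are negligible.
\end{lemma}

\begin{proof}
  Write $m=m'rr'$, where $r,r'$ collect the primes of the types $(\ell_x,\ell_x,*)$ and $(\ell_y,\ell_y,*)$. Then $|m'|\approx1$, and we fix $m'$ with its types and lines. We may interchange $\xb$ and $\yb$ before applying Lemma~\ref{lem:reduced}(c). Hence we may assume that
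  \begin{equation}\label{eq:orient}
    \lambda^3|r/r'|^2\ge\Bs^c,\qquad\text{or}\qquad\lambda^3|r/r'|^2\approx1\text{ and }\lambda\gtrsim1.
  \end{equation}

  \emph{A determinant equation.} Let $p_1$ and $p_3$ be spanned by $w=(rx,r'y)$ and $w'=(x',y')$, with $\gcd(x,y)=\gcd(x',y')=1$. Then $\|wg_\xi\|\approx\|w'g_\xi\|\approx1$. We insert smooth partitions of unity for the action of $\Os^\times$ on $wg_\xi$ and $w'g_\xi$. Then we sum over all such $w,w'$, and both images have size $\approx1$ at every place. Hence
  \begin{equation}\label{eq:det}
    n=rxy'-r'yx'\ne0
  \end{equation}
  takes $\lesssim1$ values. We fix $n$ and the classes of all six variables modulo $n'=m'n$. This accounts for the two coprimality conditions, and it fixes the ranges of the scalars that give $w_1,w_2,w_3$ from $w,w'$, up to the factor $rr'$ in the dual lattices.

  Summing over these scalars, we are left with $Q_1Q_2Q_3M\approx M^2R^{-1/2}$ times
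  \begin{equation}\label{eq:kloo}
    \sum_{r,r'}c(r,r')\sum_{x,y,x',y':\,\eqref{eq:det}}R\int E(\xi;rr',wg_\xi,w'g_\xi)\ddd\xi.
  \end{equation}
  Here, $|c(r,r')|\le1$, the function $E$ and its derivatives (logarithmic ones in $rr'$) are $\lesssim1$, and $\int E(\xi;\cdot)\ddd\xi\lesssim R^{-2}$. Since $B^{3/4}\approx M^3$, it suffices to show that \eqref{eq:kloo} is $\lesssim R$, and that it is $O(R\Bs^{-c})$ if $R\approx M^2$.

  \emph{The trivial bound.} With $\mathsf C=(\underline\lambda\delta)^{-1/2}$, $\mathsf C'=\underline\lambda\mathsf C$ and $f=rx$, we have
  \begin{equation*}
    wg_\xi=\big(\tilde x,(\tilde y-\xi\tilde x)/\delta\big),\qquad\tilde x=f/\mathsf C,\quad\tilde y=r'y/\mathsf C'.
  \end{equation*}
  Thus $f,x'$ lie in a box of volume $\approx C:=(R/\lambda)^{1/2}$, and $r'y,y'$ lie in one of volume $\approx R/C$. If $xy=0$, then \eqref{eq:thick} and $|\xi_v|_v+\delta_v\gg1$ would give $\|wg_\xi\|\gtrsim R^{1/2}$. Hence $xy\ne0$.

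  At each place, $wg_\xi$ or $w'g_\xi$ has first coordinate of size $\approx1$, because their determinant is $n$. This confines $\xi$ to a set of measure $\lesssim1/R$, so each summand is $\lesssim1$. Given $w$, the number of $w'$ is
  \begin{equation*}
    \lesssim\prod_v\max\{|\tilde x|_v,|\tilde y|_v\}^{-1}\le|\tilde x\tilde y|^{-1/2}.
  \end{equation*}
  Summing over $f$ and $r'y$ with the divisor bound shows that \eqref{eq:kloo} is $\lesssim R$.

  \emph{Poisson summation.} Now let $R\approx M^2$, so that $C\gtrsim M^{1/2}$ by \eqref{eq:thick}. Let $\Theta=\Bs^\theta$ with small $\theta>0$. Write $f=f_0f_1$, where $f_0$ divides a power of $n'$ and $f_1$ is coprime to $n'$. By the trivial bound, the terms with $|f|\le C/\Theta$ or $|f_0|\ge\Theta$ contribute $\lesssim R\Theta^{-1/2}$. We discard them. It then suffices to save a power of $\Bs$ that is independent of $\theta$, while losing $\Theta^{O(1)}$.

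  Put $\tilde x'=x'/\mathsf C$. Substituting $\xi=(\tilde y-\delta\zeta)/\tilde x$ at the archimedean places, with $\zeta=\tilde y$ at the finite ones, turns a summand into
  \begin{equation*}
    \prod_{v\mid\infty}|\tilde x|_v^{-1}\int E\left(\frac{\tilde y-\delta\zeta}{\tilde x};rr',(\tilde x,\zeta),\Big(\tilde x',\frac{n+\zeta\tilde x'}{\tilde x}\Big)\right)\ddd\zeta.
  \end{equation*}
  For fixed $r,x$, this is smooth in $r',y,x'$ on the relative scale $\Theta^{-O(1)}$, and its integral over $\tilde y$ is $O(\Theta^{O(1)}R^{-2})$.

  Fix $r',y,x'$ modulo $n'f_0$. Then \eqref{eq:det} reduces to $\gcd(r'y,f_1)=1$ and $x'\equiv-n\overline{r'y}\pmod{f_1}$. Poisson summation in $x'$ leaves $\Theta^{O(1)}$ frequencies $a$. Each gives a smoothly weighted sum of
  \begin{equation*}
    c(r,r')\,\psi\big(an\,\overline{n'f_0r'y}/f_1\big).
  \end{equation*}
  Here, $(r,x)$ takes $\lesssim C$ values, and $y$ lies in a box of volume $J\approx R/(C|r'|)$. We have $J^4/C^2\approx\lambda^3|r/r'|^2$, so $J\gtrsim C^{1/2}$ by \eqref{eq:orient}.

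  For $a=0$, we remove $\gcd(y,f_1)=1$ by M\"obius inversion and apply Poisson summation in $y$. The sum over $y$ is $\lesssim\Theta^{O(1)}(1+JR^{-2})$, which suffices.

  For $a\ne0$, completion and Weil's bound show that the sum over $y$ is $\lesssim\Theta^{O(1)}(C^{1/2}+JC^{-1/2})$. This suffices in the first case of \eqref{eq:orient}.

  \emph{The bilinear case.} In the second case of \eqref{eq:orient}, we have $J\approx C^{1/2}$, and $r'$ lies in a box of volume $J'\approx\lambda C/J\gtrsim C^{1/2}$. We separate $y$ and $r'$ in the weight. For each $(r,x)$, this leaves a sum $\Sigma=\sum_{y,r'}\alpha_y\beta_{r'}\psi(b\,\overline{r'y}/f_1)$ with bounded coefficients and $|\gcd(b,f_1)|\le\Theta^{O(1)}$.

  Let $J^4e$ be the number of solutions of $\overline y_1+\overline y_2\equiv\overline y_3+\overline y_4\pmod{f_1}$ in the box of $y$, and define $e'$ likewise for $r'$. Let $\mu(h)$ count the solutions of $\overline{r_1'}-\overline{r_2'}\equiv h$. The inequalities of Cauchy and H\"older, followed by orthogonality, give
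  \begin{equation*}
    |\Sigma|^2\ll J\sum_{h\bmod f_1}\mu(h)\Big|\sum_y\psi(bh\overline y/f_1)\Big|\lesssim\Theta^{O(1)}(JJ')^2(Cee')^{1/4}.
  \end{equation*}
  The congruence defining $e$ says that $f_1$ divides $(y_1+y_2)y_3y_4-(y_3+y_4)y_1y_2$. If this number is nonzero, there are $\lesssim1$ choices for $(r,x)$. It vanishes for $\lesssim J^2$ quadruples. This is clear if $y_3+y_4=0$, and otherwise follows from the divisor bound and
  \begin{equation*}
    \big((y_3+y_4)y_1-y_3y_4\big)\big((y_3+y_4)y_2-y_3y_4\big)=(y_3y_4)^2.
  \end{equation*}
  Hence $\sum_{r,x}e\lesssim1+C/J^2\lesssim1$, and the same holds for $e'$. By H\"older's inequality, $\sum_{r,x}|\Sigma|\lesssim\Theta^{O(1)}C^{7/8}JJ'$, which saves $C^{1/8}$.
\end{proof}

\section{Completion of the proof}

\subsection{The secondary term}

\begin{proof}[Proof of Theorem~\ref{thm:secondary}]
  By Lemma~\ref{lem:zeta}, for $\Re s$ large,
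  \begin{equation*}
    \Pi(s)Z_H(s)=\int\Ns(\Pi(\partial)\Psi^{(s)};\tb)B^{-s}\ddd\tb.
  \end{equation*}
  Split $\Ns$ as in Proposition~\ref{prop:main}. For small $\kappa$, the integral of the remainder converges absolutely for $|\Re s-3/4|<\kappa$. By Lemma~\ref{lem:explicit}, that of $\sum_\mb|c_\mb\Ss|$ converges for $3/4<\Re s<3/4+\kappa$, for each of the ten terms. Since $\Ns$ vanishes unless $B\gg1$, the whole integral converges for all $\Re s>3/4$. In closed vertical strips there,
  \begin{equation}\label{eq:growth}
    \Pi(s)Z_H(s)\ll\|\Psi^{(s)}\|_n.
  \end{equation}
  Hence $s=1$ is the only pole of $Z_H$ in this half-plane. It has order $5+q$ by \eqref{eq:order}.

  For $3/4<\Re s<3/4+\kappa$, we sum \eqref{eq:euler} over $\mb$ and divide by $\Pi(s)$. Thus $Z_H$ is the sum of ten Euler products and a function that is holomorphic with polynomial growth for $|\Re s-3/4|<\kappa$. In these products, $\Psi=\Psi^{(s)}$ and $\phi_\pi$ is the indicator function of primitivity.

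  The critical types have coefficient $-1$. By Lemmas~\ref{lem:padic} and \ref{lem:arch}, each of the nine products with $|I|=2$ is therefore a holomorphic function of polynomial growth divided by $\zeta_K(4s-2)$. The tenth is a positive constant times
  \begin{equation*}
    \zeta_K(2-2s)^3\zeta_K(3-3s)^2\prod_{v\mid\infty}J_v^*\prod_{v\nmid\infty}\frac{J_v(\phi_v)}{\zeta_v(2-2s)^3\zeta_v(3-3s)^2},
  \end{equation*}
  where $\zeta_v$ is the Euler factor of $\zeta_K$. The last product converges absolutely in the strip. At $s=3/4$, all its factors are positive, by \eqref{eq:tate} and since $\phi_v\ge0$ is not identically zero. By Lemma~\ref{lem:arch}, each of the $q+1$ factors $J_v^*$ has a simple pole with positive residue where $u_v-\Sigma_I=4s-3$ vanishes. This proves the claims on $Z_H$.

  By the classical zero-free region, $1/\zeta_K(4s-2)$ is holomorphic with polynomial growth for $\Re s\ge3/4-c/\log(3+|\Im s|)$. The Mellin transform of $f$ decays rapidly. Moving the contour in Mellin's inversion formula to the boundary of this region gives the asymptotic formula.
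\end{proof}

\subsection{Removing the smoothing}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
  Write $N=N_{\Ufr,V,H}$, and let $A\ge2$. Mollifying the archimedean metrics at scale $1/A$ gives a smooth height $H_A=H(1+O(1/A))$ whose metrics have $C^n$-norms $O(A^n)$. Let $0\le f_A\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ beyond $1+1/A$, with $f_A^{(n)}\ll A^n$. Then $N_A(B)=\sum_xf_A(H_A(x)/B)$ satisfies
  \begin{equation}\label{eq:sandwich}
    N(Be^{-c/A})\le N_A(B)\le N(Be^{c/A}).
  \end{equation}
  The function $\Psi^{(0)}$ does not depend on $A$, so \eqref{eq:growth} is uniform in $A$. Moving the contour to $\Re s=7/8$, we find an $e$ independent of $A$ such that
  \begin{equation*}
    N_A(B)=B\big(\Ps_A(\log B)+O(1/A)\big)\qquad(B\ge A^e),
  \end{equation*}
  where $\deg\Ps_A\le4+q$. By \eqref{eq:order}, $\Ps_A\ll(\log A)^{4+q}$ on $[e\log A,6e\log A]$, so its coefficients are $O(A^\eps)$. Now \eqref{eq:sandwich} gives
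  \begin{equation}\label{eq:final}
    N(B)=B\big(\Ps_A(\log B)+O(A^{-1+\eps})\big)\qquad(A^{2e}\le B\le A^{5e}).
  \end{equation}
  Comparing this for $A$ and $2A$ in the range $A^{4e}\le B\le A^{5e}$ shows that the coefficients of $\Ps_{2A}-\Ps_A$ are $O(A^{-1+\eps})$. As $A$ runs through the powers of $2$, the $\Ps_A$ therefore converge at this rate to a polynomial $\Ps_H$. Taking $A\asymp B^{1/(3e)}$ in \eqref{eq:final} proves the theorem with $\eta=1/(4e)$. The degree of $\Ps_H$ is $4+q$ by \eqref{eq:order}.
\end{proof}

\end{document}
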